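\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\var}{\textnormal{Var}}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Uset}{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Optimal Resolution of Multiscale Inference\\ in Nonparametric Regression\\ with Time Series Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Multiscale tests report, with simultaneous confidence, time windows on which the trend $m$ in the model $Y_t=m(t/T)+\varepsilon_t$ increases or decreases. We determine how short these windows can be. For Gaussian errors with long-run variance $\sigma^2$, consider windows with centre $u$ and half-width $(x\sigma/|m'(u)|)^{2/3}(\log T/T)^{1/3}$. If $x<1/2$, no valid procedure can establish the direction of the trend on a non-vanishing share of them. We construct a procedure that does so on almost all of them if $x>1/2$, and on all of them if $x>1$. In between, it misses the smallest possible share, $T^{-(2x-1)^2/3+o(1)}$. These statements hold at every continuously differentiable trend, and the same procedure attains the corresponding limits under long memory of unknown strength. The standard multiscale calibration needs $x\ge1$. Our procedure also localizes turning points at the optimal rate, without a logarithmic factor. It uses no consistent estimator of the long-run variance. It is valid in finite samples for arbitrary trends and a class of Gaussian errors that extends up to the unit root, and asymptotically for weakly dependent non-Gaussian errors.
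\end{abstract}

\section{Introduction}\label{sec-intro}

Someone who examines a long temperature record for a trend usually wants more than a yes or a no. They want to know when the series was rising, when it was falling and where it turned. The usual framework for these questions is the model
\begin{equation}\label{model}
Y_t=m\Big(\frac tT\Big)+\varepsilon_t,\qquad 1\le t\le T,
\end{equation}
with an unknown trend $m$ and stationary errors $\varepsilon_t$. Khismatullina and Vogt (2020), henceforth KV, developed a multiscale test for this model. It returns a collection of intervals together with the guarantee that, with asymptotic confidence $1-\alpha$, the trend has an increase (or a decrease) in each of them. The shorter the intervals are, the more they say. This raises the question of how short they can be made by any procedure with such a guarantee.

In this paper, we answer this question to first order. For short-memory errors with long-run variance $\sigma^2$, the natural half-widths at a point $u$ are
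\begin{equation}\label{hx-short}
h_x(u)=\Big(\frac{x\sigma}{|m'(u)|}\Big)^{2/3}\Big(\frac{\log T}{T}\Big)^{1/3},\qquad x>0 .
\end{equation}
Call $u$ resolved if the direction of the trend is established on an interval within distance $h_x(u)$ of $u$. The share of unresolved points behaves as follows, where the optimum refers to Gaussian errors.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $x<1/2$ & $1/2<x<1$ & $x>1$\\
\hline
optimum, attained here & $1-o(1)$ & $T^{-(2x-1)^2/3+o(1)}$ & $0$\\
test of KV & $1-o(1)$ & $1-o(1)$ & \\
\hline
\end{tabular}
\end{center}
The optimum is not a worst case over a class of trends. It holds at each continuously differentiable $m$, even for procedures that know the error distribution, so a single procedure is asymptotically best for all such trends at once. To match its resolution, the test of KV needs at least four times as many observations. At turning points the difference is one of rates: we obtain confidence intervals of the optimal length $T^{-1/5}$, while that test cannot improve on $(\log T/T)^{1/5}$. The optimality results extend to long-memory errors, and the procedure does not need to know the memory parameter.

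The procedure replaces the usual multiplicity correction by two rules. The first compares the slope on a window with the most negative slope among the windows of the same length in a surrounding region. The second reports a turning point when all windows to its left rise and all windows to its right fall, each at a critical value that does not grow with their number. Both rules are justified by the Gaussian isoperimetric inequality, for any covariance structure. The noise level enters only through a lower-order margin or a constant factor. A crude upper bound therefore takes the place of the long-run variance estimator, which is the most delicate ingredient of existing methods.

Significance maps over locations and scales go back to the SiZer method of Chaudhuri and Marron (1999); for time series see Rondonotti et al.\ (2007) and Park et al.\ (2009). D\"umbgen and Spokoiny (2001) introduced the scale-dependent calibration used by KV and proved that it is minimax optimal for detecting a feature at an unknown location. Later work has refined this calibration (Walther and Perry, 2022) and extended it to dependent data (Dette et al., 2020; K\"ohne and Mies, 2025). Enikeeva et al.\ (2020) give detection boundaries in stationary Gaussian noise. Our results do not contradict this theory. Detection concerns an exceptional window among flat ones, whereas here most windows have a non-zero slope, and this can be exploited.

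The closest results on resolution that we know are those of D\"umbgen and Walther (2008, Examples 1A and 1C) for densities. They find increases on intervals that correspond to $x=1$ in \eqref{hx-short}, and they localize modes with precision $(\log T/T)^{1/5}$; see also Davies et al.\ (2009) for regression. The rate $T^{-1/5}$ is familiar from mode estimation (Hasminskii, 1979). Cai et al.\ (2024) obtain optimal confidence intervals for the minimizer of a function that is known to be convex. Our confidence statements require no shape restriction.

Several of our tools have precedents. Using negative statistics to calibrate positive ones is the idea behind the procedures of Barber and Cand\`es (2015), Arias-Castro and Chen (2017) and Hemerik (2025). The last of these gives guarantees that hold with probability $1/2$ under symmetry. Our first rule raises a guarantee of this kind to $1-\alpha$. The second rule is close in spirit to the locally simultaneous inference of Zrnic and Fithian (2024). Our lower bound hides many flat spots in the trend, and their number is given by the sparse detection boundary of Ingster (1997) and Donoho and Jin (2004).

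Section \ref{sec-model} states the assumptions. Section \ref{sec-method} introduces the procedure and the main results, and Section \ref{sec-var} treats the variance bound. All proofs are in the Supplement. The paper is theoretical. Our constants are not tuned for moderate samples, and we make no claim of higher power there.

\section{The model}\label{sec-model}

We observe $Y_1,\dots,Y_T$ from \eqref{model}. Unless stated otherwise, $m:[0,1]\to\reals$ is arbitrary. The errors are stationary and centred, with autocovariances $\int_{-\pi}^{\pi}e^{ik\omega}f(\omega)\,d\omega$. The procedure has one parameter $K\in\{1,2,4,8,\dots\}$. We work with three alternative conditions on the errors.
\begin{enumerate}[label=(C\arabic*),leftmargin=1.1cm]
\item\label{C1} The errors are Gaussian and $f_0\le f\le Kf_0$, where $f_0\not\equiv0$ is the spectral density of an autocovariance function $\gamma_0$ that is convex on $\{0,1,2,\dots\}$.
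\item\label{C2} The errors are Gaussian and $f(\omega)=\frac{\sigma^2}{2\pi}|2\sin(\omega/2)|^{-2d}f_*(\omega)$, where $\sigma>0$, $0\le d<1/2$, the function $f_*$ is bounded away from $0$ and $\infty$, and $f_*(\omega)\to1$ as $\omega\to0$.
\item\label{C3} For some $\sigma>0$ and $q>4$, the errors can be constructed together with i.i.d.\ $N(0,\sigma^2)$ variables $\varepsilon_t^\circ$ such that $\max_{t\le T}|\sum_{v\le t}(\varepsilon_v-\varepsilon_v^\circ)|=O_p(T^{1/q})$. In this case we put $d=0$.
\end{enumerate}
Convexity of $\gamma_0$ means that distinct increments of the process are non-positively correlated. With $K=1$, condition \ref{C1} covers all AR(1) processes with coefficient in $[0,1)$, all ARFIMA$(0,d,0)$ processes with $0\le d<1/2$, and independent sums of these. For the ARFIMA case, note that the spectral density of the increments is proportional to $(1-\cos\omega)^{1-d}=1-\sum_{j\ge1}c_j\cos^j\omega$ with $c_j\ge0$. It follows that \ref{C2} implies \ref{C1} once $K\ge\sup f_*/\inf f_*$.

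Condition \ref{C2} covers all causal and invertible Gaussian ARMA processes and their fractionally integrated versions. Condition \ref{C3} is the consequence that KV draw from their dependence assumptions, by Theorem 2.1 and Corollary 2.1 of Berkes et al.\ (2014). In asymptotic statements we assume in addition:
\begin{enumerate}[label=(C\arabic*),leftmargin=1.1cm,start=4]
\item\label{C4} $K=K_T\to\infty$ and $K=o((\log T)^{1/4})$.
\end{enumerate}

We say that $m$ has an \emph{increase} on an interval $I$ if $m(v_1)<m(v_2)$ for some $v_1<v_2$ in $I$. It has a \emph{peak} on $I$ if $m(v_2)>\max\{m(v_1),m(v_3)\}$ for some $v_1<v_2<v_3$ in $I$. \emph{Decreases} and \emph{troughs} are increases and peaks of $-m$. A \emph{procedure} measurably reports finitely many claims of these four types, each for a closed interval. For a given error distribution, we call it \emph{valid} at level $\alpha\in(0,1)$ if, for every $C<\infty$,
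\begin{equation}\label{valid}
\limsup_{T\to\infty}\ \sup_{m\in C^1[0,1],\ \|m'\|_\infty\le C}\pr_m(\text{some claim is false})\le\alpha .
\end{equation}

\section{The multiscale procedure}\label{sec-method}

Throughout, $\Phi$ is the standard normal distribution function, $\bar\Phi=1-\Phi$ and $z(a)=\bar\Phi^{-1}(a)$.

\subsection{Construction of the statistics}\label{subsec-stat}

A \emph{window} of length $L$ is a set $I=[t,t+L]\subseteq[1,T]$ with integer endpoints. We identify it with the interval $I/T$ in rescaled time. For a kernel $\varphi\ge0$ with support $[-1,1]$, let
\begin{equation}\label{stat}
X_I=\sum_{v=1}^L\varphi\Big(\frac{2v-1}{L}-1\Big)(Y_{t+v}-Y_{t+v-1})=\theta_I+Z_I ,
\end{equation}
where $\theta_I$ is the contribution of the trend and $Z_I$ that of the errors. If $m$ has no increase on $I$, then $\theta_I\le0$. We write $s=s(L,\varphi)$ for the standard deviation of $Z_I$. Under \ref{C3}, $s$ is computed for the errors $\varepsilon^\circ_t$.

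We use the following kernels, lengths and regions.
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item The kernels are $\varphi_{k,p}(y)=\{1+k(1-y^2)_+\}^p-1$ with $k\in\{1,\dots,K\}$ and $p\in\{1/K,2/K,\dots,1\}$. The kernel $\varphi_{1,1}$ essentially gives the least squares slope. The others are needed under long memory.
\item The lengths form the set $\Lset=\{\lfloor2^{i/K}\rfloor:i\ge1\}\cap[\sqrt T,\,Te^{-\sqrt{\log T}}]$, whose largest element is $L_{\max}$.
\item The regions are the intervals $J=[j2^{-i},(j+2)2^{-i}]\subseteq[0,1]$ with integers $i\ge1$ and $j\ge0$. Their lengths satisfy $\sum_J|J|^2=8/3$.
\end{enumerate}
Region $J$ is given the error probabilities
\[ a_J=\frac{\alpha|J|^2}{24K^2|\Lset|},\qquad a_J'=\frac{\alpha|J|^2}{64}. \]
For each triple $(J,L,\varphi)$, Section \ref{sec-var} provides a statistic $\widehat s=\widehat s(J,L,\varphi)$ that is at least $s$ with probability $1-a_J$ or more, whatever the trend is.

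\subsection{The procedure}\label{subsec-proc}

The first rule rests on the following observation.

\begin{lemma}\label{lem-mirror}
Let $(X_i)$ be a finite Gaussian vector with means $\theta_i$, variances at most $s^2$ and arbitrary correlations. For every $z\ge0$,
\[ \pr\Big(X_i+\min_jX_j>2zs\ \text{ for some $i$ with }\theta_i\le0\Big)\le\bar\Phi(z). \]
\end{lemma}

The bound does not involve the number of hypotheses. The price for multiplicity is paid through $-\min_jX_j$, which is large only when the data require it.

\medskip\noindent\textbf{Rule 1 (increases and decreases).} For each $(J,L,\varphi)$, take the windows of length $L$ in $J$ whose left endpoint is a multiple of $\lceil L/K\rceil$. With the minimum and the maximum running over these windows, claim
\begin{align*}
&\text{an increase on $I$}&&\text{if}\quad X_I+\min\nolimits_{I'}X_{I'}>2z(a_J)\,\widehat s,\\
&\text{a decrease on $I$}&&\text{if}\quad X_I+\max\nolimits_{I'}X_{I'}<-2z(a_J)\,\widehat s .
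\end{align*}

The second rule uses the kernel $\varphi_{1,1}$ and the \emph{dyadic} windows $[jL,(j+1)L]$, where $j$ is an integer and $L\in\Lset$ is a power of two. An integer $t$ is \emph{admissible} for $J$ if $[t-6L_{\max},t+6L_{\max}]$ is a window in $J$. Given such a $t$, a power of two $L\in\Lset$ and thresholds $c_I$, we say that $(t,L)$ is a \emph{crest} if, for all dyadic windows $I$ in $J$ of length at least $L$,
\begin{equation}\label{crest}
X_I>c_I\ \text{ whenever }I\subseteq[1,t],\qquad X_I<-c_I\ \text{ whenever }I\subseteq[t,T].
\end{equation}

\begin{lemma}\label{lem-crest}
Let the errors be centred and Gaussian with arbitrary covariances. Fix $J$ and $z>0$, and let $c_I=z\sqrt{\var(X_I)}$. With probability at least $1-4\bar\Phi(z)$, the trend has a peak on $[t-6L,t+6L]$ for every crest $(t,L)$.
\end{lemma}

Again there is no correction for the search over locations and scales.

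\medskip\noindent\textbf{Rule 2 (turning points).} For each $J$, use the threshold $c_I=z(a_J')\,\widehat s(J,L',\varphi_{1,1})$ for windows $I$ of length $L'$. Claim a peak on $[t-6L,t+6L]$ for every crest $(t,L)$. Apply the same rule to $-Y$ to claim troughs.

\medskip
Our procedure reports all claims made by Rules 1 and 2.

\subsection{Theoretical properties}\label{subsec-theo}

We begin with validity. It requires no assumption on the trend.

\begin{theorem}\label{theo-valid}
Under \ref{C1}, for every $T$ and every function $m$, the probability that the procedure makes a false claim is at most $\alpha$. Under \ref{C4} together with \ref{C2} or \ref{C3}, this probability is at most $\alpha+o(1)$, uniformly over all functions $m$.
\end{theorem}

To measure resolution, let $m\in C^1[0,1]$ and let $U\subset(0,1)$ be a non-degenerate compact interval on which $m'$ does not vanish. Let $\nu$ be the uniform distribution on $U$. Put
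\[ \beta=\frac{1-2d}{3-2d},\qquad \lambda=\sqrt{2\beta\log T},\qquad \kappa_d^2=\frac{\sqrt\pi\,\Gamma(2-d)}{\Gamma(5/2-d)\,\Gamma(3-2d)}, \]
and define $h_x(u)$ as the solution $h$ of
\begin{equation}\label{hx}
\frac{\kappa_d\,|m'(u)|}{\sigma}\,T^{1/2-d}h^{3/2-d}=x\lambda .
\end{equation}
The left-hand side is the signal-to-noise ratio of the best statistic of the form \eqref{stat} on a window of half-width $h$ around $u$. The number of disjoint windows of half-width $h_x(u)$ is $T^{\beta+o(1)}$. For $d=0$ we have $\beta=1/3$ and $\kappa_0^2=2/3$, which gives \eqref{hx-short}.

A procedure \emph{resolves} $u$ at level $x$ if it claims an increase (when $m'(u)>0$) or a decrease (when $m'(u)<0$) on some subinterval of $[u-h_x(u),u+h_x(u)]$. Let $\Uset_T(x)$ be the set of points in $U$ that it does not resolve. The next two theorems are the main results of the paper.

\begin{theorem}\label{theo-upper}
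Assume \ref{C4} together with \ref{C2} or \ref{C3}. The procedure of Section \ref{subsec-proc} has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item If $1/2<x\le1$, then $\pr(u\in\Uset_T(x))\to0$ for each $u\in U$, and for every $\delta>0$,
\[ \pr\big(\nu(\Uset_T(x))\le T^{-\beta(2x-1)^2+\delta}\big)\to1 . \]
\item If $x>1$, then $\pr(\Uset_T(x)=\emptyset)\to1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theo-lower}
Assume \ref{C2}. Consider any procedure that is valid at level $\alpha$ for the given error distribution. It may depend on this distribution and on the trend $m$ at which it is evaluated. For every $\delta>0$, the following holds.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item If $x<1/2$, then $\liminf_T\pr_m\big(\nu(\Uset_T(x))\ge1-\delta\big)\ge1-\alpha$.
\item If $1/2\le x<1$, then $\liminf_T\pr_m\big(\nu(\Uset_T(x))\ge T^{-\beta(2x-1)^2-\delta}\big)\ge1-\alpha$.
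\end{enumerate}
\end{theorem}

The probability $\alpha$ cannot be removed, since a valid procedure may claim everything with probability $\alpha$.

We briefly explain where the value $1/2$ comes from. At level $x$, the standardized statistics have mean $x\lambda$, and their minimum is about $(x-1)\lambda$. The margin in Rule 1 is $o(\lambda)$. A window is therefore certified unless its noise falls below about $-(2x-1)\lambda$. Conversely, for $1/2\le x<1$, nearly $T^{\beta(1-x)^2}$ flat spots can be inserted into $m$ without being noticed. Some of them produce statistics close to $(1-x)\lambda$, so no valid procedure can use a lower threshold than Rule 1 does.

We next consider turning points. Suppose that $m\in C^1[0,1]$ is twice continuously differentiable near $\tau\in(0,1)$, with $m'(\tau)=0$ and $m''(\tau)<0$. Minima are treated by symmetry. Let $\widehat r(\tau)$ be the smallest $r$ such that a peak is claimed on a subinterval of $[\tau-r,\tau+r]$, and put $\rho_T=T^{-(1-2d)/(5-2d)}$.

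\begin{theorem}\label{theo-turn}
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Under \ref{C4} together with \ref{C2} or \ref{C3}, our procedure satisfies $\widehat r(\tau)=O_p(\rho_T)$.
\item Under \ref{C2}, there is a constant $C$ such that every valid procedure satisfies $\limsup_T\pr_m(\widehat r(\tau)\le c\rho_T)\le\alpha+Cc^{5/2-d}$ for all $c>0$.
\end{enumerate}
\end{theorem}

Finally, we compare with the test of KV. For each point $(u,h)$ of a grid of polynomial size, it computes a local linear slope statistic $\widehat\psi_T(u,h)$, whose weights sum to zero and have unit Euclidean norm. It rejects on $[u-h,u+h]$ if
\[ |\widehat\psi_T(u,h)|/\widehat\sigma>q_T(\alpha)+\sqrt{2\log\{1/(2h)\}}, \]
where $\widehat\sigma^2$ estimates $\sigma^2$ and $q_T(\alpha)$ is the quantile of a Gaussian version of the calibrated maximum.

\begin{prop}\label{prop-KV}
Assume the conditions of Theorem 3.1 in KV with $\sigma>0$, and let their grid contain a bandwidth that is bounded away from zero. Let $m\in C^1[0,1]$.
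\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item If $x<1$ and $u\in U$, then with probability tending to one, their test rejects on no subinterval of $[u-h_x(u),u+h_x(u)]$.
\item If $\tau$ is as above and $c>0$ is small enough, the same holds for $[\tau-R,\tau+R]$ with $R=c(\log T/T)^{1/5}$.
\end{enumerate}
\end{prop}

\begin{remark}\normalfont
Our procedure is designed for resolution. We do not claim that it attains the sharp constant for detecting an isolated feature. Where the test of KV is valid, one can run both at level $\alpha/2$ and pool the claims. This does not affect Theorem \ref{theo-upper} or Theorem \ref{theo-turn}(a). Note also that our lower bounds are for Gaussian errors. For other error distributions, nonlinear statistics may do better.
\end{remark}

\section{Bounding the error variance}\label{sec-var}

Fix $(J,L,\varphi)$. Let $X_1,\dots,X_n$ be the statistics of the consecutive windows $[jL,(j+1)L]$ in $J$, and let $\theta_1,\dots,\theta_n$ be their means. We define
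\begin{equation}\label{shat}
\widehat s=\frac1b\max_{|i-j|<4K}|X_i-X_j|,\qquad b=\Phi^{-1}\big(a_J^{16K/n}\big).
\end{equation}
If $n<8K$ or $b<1$, we set $\widehat s=\infty$, so that no claim is based on this triple. The statistic $\widehat s$ is difference-based, but it is not meant to be consistent. What we need is that it is rarely too small and not much too large.

\begin{prop}\label{prop-s1}
Under \ref{C1}, we have $\pr(\widehat s<s)\le a_J$ for every $T$ and every function $m$.
\end{prop}

\begin{prop}\label{prop-s2}
Assume \ref{C4} together with \ref{C2} or \ref{C3}, and fix $J$ and $\varphi$. For large $T$, we have $\log n\ge\frac12\sqrt{\log T}$ for all $L\in\Lset$. With probability tending to one, simultaneously for all $L\in\Lset$,
\[ \widehat s\le5s+\frac1{\sqrt{\log n}}\max_{|i-j|<4K}|\theta_i-\theta_j| . \]
\end{prop}

Taking a maximum in \eqref{shat} damps the contribution of the trend by the factor $\sqrt{\log n}$. This is why Theorem \ref{theo-upper} needs no smoothness beyond continuity of $m'$.

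\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\item Arias-Castro, E. and Chen, S. (2017). Distribution-free multiple testing. \emph{Electron. J. Stat.} 11, 1983--2001.
\item Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.
\item Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 207--216.
\item Cai, T. T., Chen, R. and Zhu, Y. (2024). Estimation and inference for minimizer and minimum of convex functions: optimality, adaptivity and uncertainty principles. \emph{Ann. Statist.} 52. arXiv:2305.00164.
\item Chaudhuri, P. and Marron, J. S. (1999). SiZer for exploration of structures in curves. \emph{J. Amer. Statist. Assoc.} 94, 807--823.
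\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.
\item Davies, P. L., Kovac, A. and Meise, M. (2009). Nonparametric regression, confidence regions and regularization. \emph{Ann. Statist.} 37, 2597--2625.
\item Dette, H., Eckle, T. and Vetter, M. (2020). Multiscale change point detection for dependent data. \emph{Scand. J. Stat.} 47, 1243--1274.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.
\item D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 124--152.
\item D\"umbgen, L. and Walther, G. (2008). Multiscale inference about a density. \emph{Ann. Statist.} 36, 1758--1785.
\item Enikeeva, F., Munk, A., Pohlmann, M. and Werner, F. (2020). Bump detection in the presence of dependency: does it ease or does it load? \emph{Bernoulli} 26, 3280--3310.
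\item Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.
\item Getoor, R. K. (1961). First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.} 101, 75--90.
\item Hasminskii, R. Z. (1979). Lower bound for the risks of nonparametric estimates of the mode. In \emph{Contributions to Statistics}, 91--97. Reidel.
\item Hemerik, J. (2025). Nonparametric methods controlling the median of the false discovery proportion. arXiv:2501.16985.
\item Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.
\item Khismatullina, M. and Vogt, M. (2020). Multiscale inference and long-run variance estimation in non-parametric regression with time series errors. \emph{J. R. Stat. Soc. B} 82, 5--37. Numbering refers to the 2019 preprint, arXiv:1903.01253.
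\item K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. arXiv:2506.05112.
\item Park, C., Hannig, J. and Kang, K.-H. (2009). Improved SiZer for time series. \emph{Statist. Sinica} 19, 1511--1530.
\item Rondonotti, V., Marron, J. S. and Park, C. (2007). SiZer for time series: a new approach to the analysis of trends. \emph{Electron. J. Stat.} 1, 268--289.
\item Walther, G. and Perry, A. (2022). Calibrating the scan statistic: finite sample performance versus asymptotics. \emph{J. R. Stat. Soc. B} 84. arXiv:2008.06136.
\item Zrnic, T. and Fithian, W. (2024). Locally simultaneous inference. \emph{Ann. Statist.} 52.
\end{list}}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large\textbf{Supplement}}\end{center}

\section{Proofs of the results from Section \ref{sec-method}}

The letters $c$ and $C$ denote positive constants that do not depend on $T$ and may change from line to line. We write $N=T^\beta=e^{\lambda^2/2}$ and $\widehat g(\xi)=\int g(y)e^{-i\xi y}dy$. We use four known results.
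\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item\label{F1} (Borell, 1975.) If $\zeta$ is a standard normal vector and $\pr(\zeta\in A)\ge1/2$, then $\pr(\mathrm{dist}(\zeta,A)>z)\le\bar\Phi(z)$ for $z\ge0$.
\item\label{F2} (Chen et al., 2015, Theorem 1(i).) If $(D_i)$ is a centred Gaussian vector whose correlation matrix has largest eigenvalue at most $p$, then $\pr(D_i\in A_i\text{ for all }i)\le\prod_i\pr(D_i\in A_i)^{1/p}$.
\item\label{F3} (Gebelein, 1941.) If $V,V'$ are jointly normal, standardized and have correlation $\varrho$, then $|\mathrm{Cov}(\psi(V),\psi(V'))|\le|\varrho|\,\var\,\psi(V)$.
\item\label{F4} (Getoor, 1961.) For $0<r\le1$, the function $(1-y^2)_+^r$ has fractional Laplacian $(-\Delta)^r(1-y^2)_+^r=\Gamma(2r+1)$ on $(-1,1)$.
\end{enumerate}
Propositions \ref{prop-s1} and \ref{prop-s2} are proved in Section \ref{sec-supp2}, using only \ref{F2} and Lemma \ref{lem-approx}.

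\subsection*{Auxiliary results on the kernels}

Put $r=1-d$ and
\[ \mathcal E(\varphi)=\frac1{2\pi}\int|\xi|^{2r}|\widehat\varphi(\xi)|^2d\xi,\qquad\kappa(\varphi)=\frac{\int\varphi}{\sqrt{\mathcal E(\varphi)}},\qquad\mathcal D(G)=\frac1{2\pi}\int|\xi|^{2d}|\widehat G(\xi)|^2d\xi . \]

\begin{lemma}\label{lem-approx}
Assume \ref{C4}.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Under \ref{C2} or \ref{C3}, $s(L,\varphi)^2\sim\sigma^2(L/2)^{2d-1}\mathcal E(\varphi)$ as $L\to\infty$, for each fixed $\varphi=\varphi_{k,p}$.
\item Under \ref{C3}, let $Z_I^\circ$ be computed from the $\varepsilon_t^\circ$. For some $c>0$, with probability tending to one, $|Z_I-Z_I^\circ|\le T^{-c}s$ for all windows and kernels of the procedure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_v=\varphi((2v-1)/L-1)$ for all integers $v$. The kernel is concave on $[-1,1]$ with $|\varphi'|\le2k$, so $\varphi'$ has total variation at most $8k$ on $\reals$. Hence
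\begin{equation}\label{second-diff}
\sum_v|\varphi_{v+1}-2\varphi_v+\varphi_{v-1}|\le16k/L .
\end{equation}

(a) We have $s^2=\int_{-\pi}^\pi|\sum_v\varphi_ve^{-iv\omega}|^2\,|2\sin(\omega/2)|^2f(\omega)\,d\omega$, with $f=\sigma^2/2\pi$ under \ref{C3}. Substitute $\omega=\xi/H$ with $H=L/2$. The Riemann sum $H^{-1}|\sum_v\varphi_ve^{-iv\xi/H}|$ converges to $|\widehat\varphi(\xi)|$. By \eqref{second-diff} it is at most $C\min(1,\xi^{-2})$ for $|\xi|\le\pi H$. The claim follows by dominated convergence.

(b) Summation by parts and \eqref{second-diff} give $|Z_I-Z_I^\circ|\le(K/L)\,O_p(T^{1/q})$ uniformly. Since $\varphi(0)\ge(\log2)/K$, the Cauchy--Schwarz inequality gives
\[ s\ge\sigma(L+1)^{-1/2}\sum_v|\varphi_{v+1}-\varphi_v|\ge c/(K\sqrt L). \]
As $L\ge\sqrt T$, the ratio is $O_p(K^2T^{1/q-1/4})$, and $q>4$.
\end{proof}

\begin{lemma}\label{lem-dual}
Let $\eta>0$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
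\item There are an integer $k$ and a dyadic rational $p\in(0,1]$ with $\kappa(\varphi_{k,p})\ge(1-\eta)\kappa_d$.
\item There is a real function $G$ with $\widehat G\in C_c^\infty(\reals\setminus\{0\})$, $\min_{[-1,1]}G'>1$ and $\mathcal D(G)\le(1+\eta)\kappa_d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_*(y)=(1-y^2)_+^r$. Its Fourier transform is smooth and $O(|\xi|^{-r-1})$, so $\varphi_*$ belongs to the Sobolev space $H^r$. By dilation and mollification, it is a limit in $H^r$ of smooth functions supported in $(-1,1)$. Hence \ref{F4} gives $\mathcal E(\varphi_*)=\Gamma(2r+1)\int\varphi_*$, and therefore
\[ \kappa(\varphi_*)^2=\frac{\int\varphi_*}{\Gamma(2r+1)}=\kappa_d^2 . \]

(a) If $d=0$, then $\varphi_*=\varphi_{1,1}$. If $d>0$, write $k^{-r}\varphi_{k,r}=F_k\circ\varphi_*$ with $F_k(w)=(k^{-1}+w^{1/r})^r-k^{-r}$. The map $F_k$ is $1$-Lipschitz, and $F_k(w)\to w$ as $k\to\infty$. For $r<1$, $\mathcal E(\varphi)$ is a constant multiple of $\iint(\varphi(y)-\varphi(y'))^2|y-y'|^{-1-2r}dy\,dy'$. Thus $\mathcal E(F_k\circ\varphi_*)\le\mathcal E(\varphi_*)$ and $\liminf_k\kappa(\varphi_{k,r})\ge\kappa_d$. For fixed $k$, the map $p\mapsto\varphi_{k,p}$ is continuous in $H^1$, so $r$ can be replaced by a nearby dyadic rational.

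(b) The distribution $\Psi=(-\Delta)^r\varphi_*/\Gamma(2r+1)$ equals $1$ on $(-1,1)$, and
\[ \frac1{2\pi}\int|\xi|^{2d-2}|\widehat\Psi(\xi)|^2d\xi=\frac{\mathcal E(\varphi_*)}{\Gamma(2r+1)^2}=\kappa_d^2 . \]
Convolve $\Psi$ with a smooth even probability density supported in $(-\delta,\delta)$. The result equals $1$ on $[-1+\delta,1-\delta]$ and has an integrable Fourier transform. Multiply this transform by an even function in $C_c^\infty(\reals\setminus\{0\})$ with values in $[0,1]$, equal to $1$ on a sufficiently large set. We obtain a function $\Psi_1$ with $\Psi_1\ge1-\delta$ on $[-1+\delta,1-\delta]$ and $|\widehat\Psi_1|\le|\widehat\Psi|$.

Define $G_1$ by $\widehat G_1=\widehat\Psi_1/(i\xi)$. Then $G_1'=\Psi_1$ and $\mathcal D(G_1)\le\kappa_d^2$. The function $G(y)=(1-\delta)^{-3}G_1((1-\delta)y)$ satisfies $G'\ge(1-\delta)^{-1}$ on $[-1,1]$ and $\mathcal D(G)\le(1-\delta)^{-7}\kappa_d^2$. It remains to take $\delta$ small.
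\end{proof}

\subsection*{Proof of Lemma \ref{lem-mirror}}

Write $X_i=\theta_i+\langle e_i,\zeta\rangle$ with a standard normal vector $\zeta$ and $|e_i|\le s$. We may assume that $\mathcal N=\{i:\theta_i\le0\}$ is non-empty. Put
\[ F(\zeta)=\max_{i\in\mathcal N}\langle e_i,\zeta\rangle+\min_{j\in\mathcal N}\langle e_j,\zeta\rangle . \]
For $i\in\mathcal N$ we have $X_i+\min_jX_j\le X_i+\min_{j\in\mathcal N}X_j\le F(\zeta)$. The function $F$ is odd, so $\pr(F\le0)\ge1/2$. It is also $2s$-Lipschitz. By \ref{F1}, $\pr(F>2zs)\le\bar\Phi(z)$. \qed

\subsection*{Proof of Lemma \ref{lem-crest}}

Write $X_I=\theta_I+\langle e_I,\zeta\rangle$, so that $c_I=z|e_I|$. Let $B(t,L)$ be the set of values of $\zeta$ for which \eqref{crest} holds with all thresholds equal to zero. If $(t,L)$ is a crest, then $B(t,L)$ contains a ball around $\zeta$ of radius larger than $z$, because \eqref{crest} consists of finitely many strict inequalities.

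\smallskip\noindent\textit{Step 1: all crests are close to one deterministic point.} Suppose that $B(t,L)\cap B(t',L')\ne\emptyset$ with $L'\le L$. Then $|t-t'|<2L$. Otherwise a dyadic window of length $L$ would lie between $t$ and $t'$, and its statistic would be both positive and negative.

Among the pairs with $\zeta\in B(t,L)$, take one with the smallest $L$ and then the smallest $t$, and call its location $t^*(\zeta)$. Put $t^*(\zeta)=0$ if there is no such pair. Then $|t^*-t|<2L$ everywhere on $B(t,L)$.

Let $t_0$ be an integer median of $t^*(\zeta)$. By \ref{F1}, outside an event of probability $2\bar\Phi(z)$, the point $\zeta$ is within distance $z$ of both $\{t^*\le t_0\}$ and $\{t^*\ge t_0\}$. For every crest $(t,L)$, the set $B(t,L)$ then meets both of these sets. Hence
\begin{equation}\label{anchor}
|t_0-t|<2L\quad\text{for every crest }(t,L).
\end{equation}

\noindent\textit{Step 2: one deterministic window on each side decides.} Let $L_1$ be the largest power of two in $\Lset$ such that $[t_0-4L_1,t_0]$ is a window on which $m$ has no increase, if there is one. Fix a dyadic window $I_1\subseteq[t_0-4L_1,t_0-2L_1]$ of length $L_1$. Then $\theta_{I_1}\le0$.

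Suppose that \eqref{anchor} holds and that $m$ has no increase on $[t_0-4L,t_0]$ for some crest $(t,L)$. Then $L_1$ exists and $L_1\ge L$. The window $I_1$ lies to the left of $t$, because $t_0-2L_1<t$. It lies in $J$, because $t$ is admissible. So $X_{I_1}>z|e_{I_1}|$, which has probability at most $\bar\Phi(z)$. The same argument applies to decreases on $[t_0,t_0+4L]$.

Thus, with probability at least $1-4\bar\Phi(z)$, every crest satisfies \eqref{anchor}, and $m$ has an increase on $[t_0-4L,t_0]$ and a decrease on $[t_0,t_0+4L]$. Together these give a peak on $[t_0-4L,t_0+4L]\subseteq[t-6L,t+6L]$. \qed

\subsection*{Proof of Theorem \ref{theo-valid}}

Assume \ref{C1}. On the event that $\widehat s\ge s$ for all triples, every claim would also be made with $s$ in place of $\widehat s$. By Proposition \ref{prop-s1} and Lemmas \ref{lem-mirror} and \ref{lem-crest}, the probability of a false claim is at most
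\begin{equation}\label{budget}
\sum_J\big(3K^2|\Lset|\,a_J+8a_J'\big)=\frac{2\alpha}3 .
\end{equation}
This also covers \ref{C2}, which implies \ref{C1} for large $T$.

Under \ref{C3}, let $X_I^\circ=\theta_I+Z_I^\circ$ and compute $\widehat s^{\,\circ}$ from these statistics. The errors $\varepsilon_t^\circ$ satisfy \ref{C1}. Work on the event of Lemma \ref{lem-approx}(b), which does not depend on $m$, and put $\eta=T^{-c}$. Since $b\ge1$, the inequality $\widehat s^{\,\circ}\ge s$ implies $\widehat s\ge(1-2\eta)s$. A claim made from the $X_I$ with critical value $z$ is then also made from the $X^\circ_I$, with the true $s$ and with $z'=(1-2\eta)z-\eta$.

Only regions with $|J|\ge T^{-1/2}$ contain windows, so $1\le z\le C\sqrt{\log T}$. Hence $\bar\Phi(z')/\bar\Phi(z)\to1$ uniformly, and the bound \eqref{budget} changes by $o(1)$. \qed

\subsection*{Proof of Theorem \ref{theo-upper}}

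By symmetry we may assume $m'>0$ on $U$. Fix a small $\eta>0$ and put $x'=(1-\eta)x$ and $y=2x'-1-2\eta$. We take $\eta$ so small that $y>0$, and that $y>1$ in case (b).

By Lemma \ref{lem-dual}(a), there is a fixed kernel $\varphi$ with $\kappa(\varphi)\ge(1-\eta)^{1/4}\kappa_d$ that is used by the procedure for all large $T$. Cover $U$ by the middle halves of finitely many regions $J$ with $\min_Jm'\ge(1-\eta)^{1/4}\max_Jm'>0$. It suffices to treat the points of $U$ in the middle half of one such $J$.

Let $h$ solve \eqref{hx} with $\max_Jm'$ in place of $|m'(u)|$, so that $h\le h_x(u)$ for $u\in J$. Let $L$ be the largest element of $\Lset$ with $L+\lceil L/K\rceil\le2Th$. Since $Th\asymp(T^2\log T)^{1/(3-2d)}$ and $K\to\infty$, we have $L\sim2Th$. For each $u$ under consideration, Rule 1 examines a window $I(u)\subseteq[u-h_x(u),u+h_x(u)]$ of length $L$ in $J$.

All windows of length $L$ in $J$ satisfy $\theta_I\ge(1+o(1))\,h\min_Jm'\int\varphi$. Together with Lemma \ref{lem-approx}(a) and \eqref{hx}, and with the analogous upper bound, this gives
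\[ x'\lambda s\le\theta_I\le C\lambda s\qquad\text{for large }T. \]
Here $\log n\asymp\lambda^2$, so Proposition \ref{prop-s2} yields $\widehat s\le Cs$ with probability tending to one. Moreover $z(a_J)=O(\sqrt{\log\log T})=o(\lambda)$.

Let $Z_I^\circ=Z_I$ under \ref{C2}. Rule 1 examines $O(K/h)=o(N)$ windows for this triple. By the union bound, $\max_I|Z_I^\circ|\le\lambda s$ with probability tending to one. Using also Lemma \ref{lem-approx}(b), we obtain an event $E_T$ with $\pr(E_T)\to1$ on which this bound holds and, for all these windows,
\[ X_I+\min_{I'}X_{I'}-2z(a_J)\widehat s\ \ge\ Z^\circ_I+(2x'-1-2\eta)\lambda s\ =\ Z_I^\circ+y\lambda s . \]
On $E_T$, the point $u$ is therefore resolved unless $Z^\circ_{I(u)}\le-y\lambda s$.

In case (b) this does not occur on $E_T$. In case (a) it has probability at most $N^{-y^2}$, which tends to zero. Fubini's theorem and Markov's inequality then give the bound on $\nu(\Uset_T(x))$, because $y\to2x-1$ as $\eta\to0$. \qed

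\subsection*{Proof of Theorem \ref{theo-lower}}

We may again assume $m'>0$ on $U$. The notation $O(T^{-\infty})$ stands for a bound that is uniform and smaller than every power of $T$.

\smallskip\noindent\textit{Step 1: shifts of the errors.} Given $\eta_0>0$, there is $\omega_0>0$ such that
\[ f(\omega)\ge f_1(\omega):=\frac{\sigma^2}{2\pi(1+\eta_0)}|\omega|^{-2d}\,1(|\omega|\le\omega_0). \]
We can thus write the errors as a sum of two independent stationary Gaussian sequences, the first with spectral density $f_1$. Consider real sequences $(g_t)$ whose transforms $\widetilde g(\omega)=\sum_tg_te^{-it\omega}$ are bounded and vanish for $\omega_0<|\omega|\le\pi$. Put
\[ \langle g,g'\rangle=(2\pi)^{-2}\int_{-\omega_0}^{\omega_0}\widetilde g\,\overline{\widetilde g'}\big/f_1 . \]
By the Cameron--Martin formula for the first sequence, there is a centred Gaussian linear process $W$ with covariance $\langle\cdot,\cdot\rangle$ such that, for every event $E$ determined by the data,
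\begin{equation}\label{CM}
\pr_{m+g}(E)=\ex_m\big[1_E\exp\{W(g)-\|g\|^2/2\}\big].
\end{equation}
Here a function $g$ is identified with the sequence $g(t/T)$.

Let $G$ be as in Lemma \ref{lem-dual}(b) and $g(v)=A\,G((v-u)/h)$ with $Th$ large. Poisson summation gives $\widetilde g(\omega)=ATh\,e^{-i\omega Tu}\,\widehat G(Th\omega)$ on $[-\pi,\pi]$. Hence
\begin{equation}\label{norm}
\|g\|^2=(1+\eta_0)\,A^2(Th)^{1-2d}\,\mathcal D(G)/\sigma^2 .
\end{equation}

\noindent\textit{Step 2: parameters.} We choose $\bar x>x$, $y$ and $\gamma$ as follows.
\begin{itemize}
\item In case (a), let $\bar x\in(x,1/2)$, $y=0$ and $\gamma=1/4$.
\item In case (b), let $\bar x\in(x,1)$ and $y\in(2\bar x-1,1)$ be such that $\beta y^2<\beta(2x-1)^2+\delta$, and let $\gamma=(1-\bar x)^2$.
\end{itemize}
In both cases $(\bar x-y)^2<\gamma$. Fix $\eta>0$ with $\eta<\gamma-(\bar x-y)^2$ and $\eta<1-y^2$, and put
\[ \ell=\lfloor N^{\gamma-\eta}\rfloor,\qquad D=N^{-1+\eta},\qquad\mu=\bar x\lambda . \]

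\noindent\textit{Step 3: flat spots.} For $u\in U$ define
\[ g_u(v)=m'(u)\,h_x(u)\,G\big((v-u)/h_x(u)\big). \]
By \eqref{hx} and \eqref{norm}, $\|g_u\|^2=(1+\eta_0)x^2\lambda^2\mathcal D(G)/\kappa_d^2$ for all $u$. We choose $\eta_0$ and $G$ so that this is at most $\mu^2$. Multiplying $G$ by a constant that is at least $1$, we arrange that $\|g_u\|=\mu$.

The widths $h_x(u)$ have bounded ratios and satisfy $h_x(u)/D\le T^{-c}$. Since $\widehat G$ is smooth and compactly supported away from zero, repeated integration by parts in the definition of the inner product gives
\begin{equation}\label{far}
\langle g_u,g_{u'}\rangle=O(T^{-\infty})\quad\text{for }|u-u'|>D .
\end{equation}
As $G$ is a Schwartz function, we also have $g_u'(v)=O(T^{-\infty})$ for $|v-u|\ge D/2$.

Call $(u_1,\dots,u_\ell)\in U^\ell$ separated if all mutual distances exceed $D$. For separated points, the trend $m-\sum_ig_{u_i}$ has a uniformly bounded derivative. For large $T$, this derivative is negative on each interval $[u_i-h_x(u_i),u_i+h_x(u_i)]$. This holds because $\min_{[-1,1]}G'>1$, and $m'$ is uniformly continuous and bounded away from zero on $U$.

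Let $A=U\setminus\Uset_T(x)$, regarded as a function of the data. Under the perturbed trend, a false claim is made whenever some $u_i$ lies in $A$. Put
\[ V(u)=-W(g_u)/\mu,\qquad\Lambda(u)=e^{\mu V(u)-\mu^2/2}\,1(V(u)\le\lambda). \]
Each $V(u)$ is standard normal. From \eqref{valid}, \eqref{CM} and \eqref{far}, we obtain uniformly over separated points that
\[ \ex_m\Big[1(u_i\in A\text{ for some }i)\prod_{i=1}^\ell\Lambda(u_i)\Big]\le\alpha+o(1). \]
Let $Q\ge0$ be the integral of the term in brackets over all separated points with respect to $\nu^{\otimes\ell}$. Then
\begin{equation}\label{Q}
\ex_mQ\le\alpha+o(1)\qquad\text{and}\qquad Q\ge M^\ell-(M-M_A)^\ell-\ell^2PM^{\ell-2},
\end{equation}
where
\[ M=\int_U\Lambda\,d\nu,\qquad M_A=\int_A\Lambda\,d\nu,\qquad P=\iint_{|u-u'|\le D}\Lambda(u)\Lambda(u')\,d\nu(u)\,d\nu(u'). \]

\noindent\textit{Step 4: the flat spots go unnoticed.} For any square integrable $\psi$, \eqref{far} and \ref{F3} give
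\begin{equation}\label{varbound}
\var\int\psi(V(u))\,d\nu(u)\le CD\,\ex\,\psi(V)^2 .
\end{equation}
A direct calculation shows that
\[ 0\le1-\ex\Lambda=\bar\Phi(\lambda-\mu)\le N^{-\gamma},\qquad\ex\Lambda^2=e^{\mu^2}\Phi(\lambda-2\mu)\le N^{1-2\gamma}. \]
For the last inequality, use $e^{\mu^2}=N^{2\bar x^2}$ in case (a). In case (b), use in addition $\Phi(\lambda-2\mu)\le N^{-(2\bar x-1)^2}$ and $2\bar x^2-(2\bar x-1)^2=1-2\gamma$.

Consequently $\ell(1-\ex M)\le N^{-\eta}$. Both $\ell^2\var M$ and $\ell^2\ex P$ are at most $C\ell^2DN^{1-2\gamma}\le CN^{-\eta}$. Thus $\ell(M-1)=o_p(1)$ and $\ell^2P=o_p(1)$. Inserting this into \eqref{Q} yields
\begin{equation}\label{Q2}
Q\ge1-\exp(-\ell M_A/M)-o_p(1).
\end{equation}

\noindent\textit{Step 5: points that cannot be resolved.} Let $B=\{u\in U:|V(u)-y\lambda|\le\sqrt\lambda\}$ and $p_T=\ex\,\nu(B)$. Then $p_T=N^{-y^2+o(1)}$, and $p_T\to1$ if $y=0$. By \eqref{varbound}, $\var\,\nu(B)\le CDp_T=o(p_T^2)$. Hence $\nu(B)=(1+o_p(1))p_T$.

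On $B$ we have $\Lambda\ge N^{2\bar xy-\bar x^2-o(1)}$. Fix $\delta'\in(0,1)$. On the event $E=\{\nu(A\cap B)\ge\delta'p_T\}$, it follows that
\[ \ell M_A\ge N^{\gamma-\eta-(\bar x-y)^2-o(1)}\to\infty . \]
By \eqref{Q2}, $Q\ge1-o_p(1)$ on $E$. Since $Q\ge0$, the first part of \eqref{Q} implies $\limsup_T\pr_m(E)\le\alpha$.

Outside $E$, we have
\[ \nu(\Uset_T(x))\ge\nu(B)-\delta'p_T=(1-\delta'-o_p(1))\,p_T . \]
Taking $\delta'<\delta$ proves both (a) and (b). \qed

\subsection*{Proof of Theorem \ref{theo-turn}}

(a) Fix a region $J$ that contains $\tau$ in its interior and on which $-C\le m''\le-c$. The point $t=\lfloor T\tau\rfloor$ is admissible for large $T$. For $M\ge1$, let $L_0$ be the power of two in $[MT\rho_T,2MT\rho_T)$. It belongs to $\Lset$ for large $T$.

Consider the $j$-th dyadic window of length $L=2^iL_0$ to the left of $t$, where $i\ge0$ and $j\ge1$. Its mean is at least $cj(L/T)^2$. The mean of the $j$-th window to the right is at most $-cj(L/T)^2$.

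The means of windows that are fewer than $4K$ steps apart differ by at most $CK(L/T)^2$. By Proposition \ref{prop-s2} and \ref{C4}, with probability tending to one,
\[ \widehat s\le5s+o(1)(L/T)^2\quad\text{uniformly in }L . \]
By Lemma \ref{lem-approx}(a),
\[ (L/T)^2/s\ge c\{L/(T\rho_T)\}^{5/2-d}\ge c(2^iM)^2 . \]
The critical value $z(a_J')$ does not depend on $T$. For large $M$, using Lemma \ref{lem-approx}(b) under \ref{C3}, the probability that $(t,L_0)$ is not a crest is therefore at most
\[ o(1)+2\sum_{i\ge0}\sum_{j\ge1}\bar\Phi\big(cj(2^iM)^2\big). \]
The sum tends to zero as $M\to\infty$. If $(t,L_0)$ is a crest, then $\widehat r(\tau)\le13M\rho_T$.

(b) Let $h=c\rho_T$, and let $C_0$ bound $|m''|$ near $\tau$. Put $g(v)=C_0h^2G((v-\tau)/h)$ with $G$ from Lemma \ref{lem-dual}(b). Then $(m+g)'\ge0$ on $[\tau-h,\tau+h]$, so $m+g$ has no peak there. By validity, $\pr_{m+g}(\widehat r(\tau)\le h)\le\alpha+o(1)$. By \eqref{CM} and \eqref{norm}, the total variation distance between $\pr_m$ and $\pr_{m+g}$ is at most
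\[ \|g\|\le Ch^{5/2-d}T^{1/2-d}=Cc^{5/2-d}. \tag*{\qed} \]

\subsection*{Proof of Proposition \ref{prop-KV}}

In (a) let $R=h_x(u)$, and in (b) let $R$ be as stated. Put $\lambda_R=\sqrt{2\log(1/R)}\asymp\sqrt{\log T}$. We consider the grid windows of half-width $h$ inside the interval of radius $R$, and write $y=\log(R/h)\in[0,\log T]$. The assumptions of KV ensure that $Th\to\infty$ uniformly.

The weights sum to zero and have unit norm. By the Cauchy--Schwarz inequality, the contribution of the trend to $|\widehat\psi_T|/\sigma$ is at most $(1+o(1))\sup|m'|\,(2Th^3/3)^{1/2}/\sigma$, with the supremum taken over the interval. In both cases this is at most $(1-\eta)e^{-3y/2}\lambda_R$ for some $\eta>0$. In (a) this holds because $x<1$ and $\lambda_R\sim\lambda$. In (b) it holds for small $c$ because $\sup|m'|\le CR$.

By strong approximation, as in the proof of Proposition S.1 in KV, the errors can be replaced by i.i.d.\ normal variables at a uniform cost of $o_p(1)$. Fix $\delta>0$. Since their kernel is Lipschitz, the weight vectors with $2^{-j-1}R<h\le2^{-j}R$ have a Euclidean $\delta$-net of size at most $C_\delta2^j$.

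With probability tending to one, the standardized noise on these nets is at most $\sqrt{2\log(C_\delta2^j)}+2\sqrt{\log\log T}$, for all $j\le\log_2T$. The grid has polynomial size, so passing from the nets to the grid costs at most $C\delta\sqrt{\log T}$. As $\delta$ is arbitrary and $\widehat\sigma$ is consistent, we obtain uniformly
\[ |\widehat\psi_T|/\widehat\sigma\le(1-\eta)e^{-3y/2}\lambda_R+\sqrt{2y}+o_p(\lambda_R). \]

Since the grid contains a bandwidth bounded away from zero, $q_T(\alpha)\ge-C$. The rejection threshold is thus at least $\sqrt{\lambda_R^2+2y}-C$. If $y\le\lambda_R$, then $\sqrt{2y}=o(\lambda_R)$. If $y>\lambda_R$, then $e^{-3y/2}=o(1)$ and $\sqrt{\lambda_R^2+2y}-\sqrt{2y}\ge c\lambda_R$. In both ranges, the threshold exceeds the statistic by at least $(c-o_p(1))\lambda_R$. \qed

\section{Proofs of the results from Section \ref{sec-var}}\label{sec-supp2}

\subsection*{Proof of Proposition \ref{prop-s1}}

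We may assume $n\ge8K$ and $b\ge1$. Let $(Z_i)$ be the stationary sequence of noise terms of consecutive windows of length $L$.

Suppose first that the errors have spectral density $f_0$. Let $s_0^2$ be the variance of $Z_i$ and let $c_l$ be its autocovariances. Different windows use disjoint sets of increments, and the weights are non-negative. Hence $c_l\le0$ for $l\ne0$. The variance of every partial sum is non-negative, which forces $2\sum_{l\ge1}|c_l|\le s_0^2$. So the covariance matrix of $(Z_i)$ has norm at most $2s_0^2$.

Since $f_0\le f\le Kf_0$, the covariance matrix under $f$ has norm at most $2Ks_0^2\le2Ks^2$. In particular, $\var(Z_1+\dots+Z_{4K})\le8K^2s^2$. It follows that the correlation at some lag $1\le l<4K$ is at most $1/2$.

The differences $D_i=Z_{i+l}-Z_i$, $1\le i\le n-l$, then have variance at least $s^2$. Their covariance matrix has norm at most $8Ks^2$, so their correlation matrix has largest eigenvalue at most $8K$. For any constant $w$, we have $\pr(|D_i+w|<bs)\le\Phi(b)$. Since $n-l\ge n/2$, \ref{F2} yields
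\[ \pr(\widehat s<s)\le\pr\big(|D_i+\theta_{i+l}-\theta_i|<bs\text{ for all }i\big)\le\Phi(b)^{n/(16K)}=a_J. \tag*{\qed} \]

\subsection*{Proof of Proposition \ref{prop-s2}}

We have $n\ge|J|e^{\sqrt{\log T}}-3$, which gives the first claim and also $n\ge8K$ for large $T$. Since $\log(1/a_J)=O(\log\log T)$,
\[ \bar\Phi(b)=1-a_J^{16K/n}\le16K\log(1/a_J)/n=n^{-1+o(1)} \]
uniformly in $L$. Thus $b\ge\sqrt{\log n}$ for large $T$.

For Gaussian errors, $\max_{i\le n}|Z_i|\le2s\sqrt{\log n}$ with probability at least $1-2/n$. The sum of these error probabilities over the $O(K\log T)$ lengths in $\Lset$ tends to zero. Under \ref{C3}, Lemma \ref{lem-approx}(b) adds at most $T^{-c}s$ to the maximum. Inserting these bounds into \eqref{shat} completes the proof. \qed

\end{document}
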